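\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The domination number of the unitary Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a probabilistic sieve construction, we show that the domination number and the total domination number of the unitary Cayley graph of $\Z/n\Z$ are both asymptotic to $\omega(n)n/\varphi(n)$ as $\omega(n)\to\infty$. In particular, the smallest set of integers that cannot be covered by one residue class modulo each prime up to $x$ has $(e^{\gamma_0}+o(1))x$ elements, where $\gamma_0$ is Euler's constant. It follows that Jacobsthal's function can exceed the total domination number by an arbitrarily large factor, which answers a question of Defant and Iyer and proves a conjecture of Vemuri. The relative error in our formula is $O(1/\sqrt{\log\omega(n)})$, and we show that this order is attained by the primorials.
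\end{abstract}

\maketitle

\section{Introduction and background}

For a natural number $n\geq2$, the \emph{unitary Cayley graph} $X_n$ has vertex set $\Z/n\Z$, with two residues adjacent when their difference is coprime to $n$. A set $D$ of vertices of a graph $G$ is \emph{dominating} if each vertex outside $D$ has a neighbor in $D$, and \emph{totally dominating} if each vertex of $G$ has a neighbor in $D$. The least sizes of such sets are denoted by $\gamma(G)$ and $\gamma_t(G)$. Thus $\gamma_t(X_n)$ is the number of translates of the reduced residues needed to cover $\Z/n\Z$.

This quantity has a natural description in the language of sieves. Call a set of integers \emph{coverable} if one can choose a residue class modulo each prime $p\mid n$ so that the union of these classes contains the set. By the Chinese remainder theorem, $\gamma_t(X_n)$ is the least size of a set that is not coverable. The least size of an \emph{interval} that is not coverable is Jacobsthal's function $g(n)$, and so
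\begin{equation}\label{chain}
\gamma(X_n)\leq\gamma_t(X_n)\leq g(n).
\end{equation}

It was at one time claimed that $\gamma(X_n)=g(n)$ whenever the number $\omega(n)$ of distinct prime factors of $n$ is at least three (see \cite{di} for the history). Defant \cite{defant} observed that $\gamma(X_{30})=4$ while $g(30)=6$, and raised the problem of finding the true value of $\gamma(X_n)$. Defant and Iyer \cite{di} constructed $n$ with arbitrarily many prime factors for which $\gamma_t(X_n)\leq g(n)-1$, and commented:
\begin{quote}
\dots it would be interesting to know whether $g(n)-\gamma(X_n)$ can be arbitrarily large; we have no evidence to either support or refute the claim that this is the case.
\end{quote}
The saving of $1$ was increased to $2$ by Burcroff \cite{burcroff}, and to $16$ by Vemuri \cite{vemuri}. Vemuri conjectured \cite[Conjecture 1.11]{vemuri} that for every $j$ there are $n$ with arbitrarily many prime factors such that $\gamma_t(X_n)\leq g(n)-j$.

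As for the size of the domination number, Vemuri \cite[Corollary 2.2]{vemuri}, extending work in \cite{mekis,di}, proved that $\gamma(X_n)\geq(1-o(1))\omega(n)n/\varphi(n)$ for squarefree $n$ as $\omega(n)\to\infty$. A uniformly random choice of vertices gives an upper bound of about $(\log n)\,n/\varphi(n)$. For the product $P_k$ of the first $k$ primes, these estimates read
\begin{equation}\label{old}
k\log k\ll\gamma(X_{P_k})\ll k\log^2k;
\end{equation}
see \cite[Corollary 2.4]{vemuri}. To our knowledge even the order of magnitude has remained open. In this paper we obtain an asymptotic formula valid for all $n$, with an error term of the best possible order.

\begin{theorem}[Domination numbers of $X_n$]\label{main}
Let $n$ have $k\geq2$ distinct prime factors, and let $d(n)$ be either $\gamma(X_n)$ or $\gamma_t(X_n)$. Then\footnote{Our asymptotic notation is explained in Section \ref{notation-sec}.}
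\begin{equation}\label{formula}
d(n)=\left(1+O\left(\frac1{\sqrt{\log k}}\right)\right)\frac{kn}{\varphi(n)},
\end{equation}
with an absolute implied constant. If $n=P_k$, then as $k\to\infty$ one has more precisely
\begin{equation}\label{second-order}
1+\frac{1-o(1)}{\sqrt{\log k}}\leq\frac{d(n)}{kn/\varphi(n)}\leq1+\frac{\sqrt2+o(1)}{\sqrt{\log k}}.
\end{equation}
\end{theorem}

By the prime number theorem and Mertens' theorem, \eqref{second-order} shows that the smallest set of integers that cannot be covered by one class modulo each prime up to $x$ has size $e^{\gamma_0}x$ plus a positive term of exact order $x/\sqrt{\log x}$. Intervals are much easier to cover. Ford, Green, Konyagin, Maynard and Tao \cite{fgkmt} proved that
$$ g\Big(\prod_{p\leq x}p\Big)\gg\frac{x\log x\log\log\log x}{\log\log x}. $$
This falls just short of the upper bound in \eqref{old}, but in combination with Theorem \ref{main} it gives the following.

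\begin{corollary}[Vemuri's conjecture]\label{cor}
For all large $k$,
$$ \frac{g(P_k)}{\gamma_t(X_{P_k})}\gg\frac{\log k\log\log\log k}{\log\log k}. $$
In particular $g(P_k)-\gamma_t(X_{P_k})\to\infty$.
\end{corollary}

Any better lower bound for $g(P_k)$ improves the corollary correspondingly; see \cite{freiberg} for recent developments.

\begin{remark}
Erd\H{o}s \cite{erdos} showed that $g(n)\geq(1-o(1))\omega(n)n/\varphi(n)$ as $\omega(n)\to\infty$, with asymptotic equality for almost all $n$. So the three quantities in \eqref{chain} are usually asymptotic to one another. Theorem \ref{main} says that once intervals are replaced by arbitrary sets, the formula of Erd\H{o}s has no exceptions.
\end{remark}

The proof of \eqref{formula} uses nothing about the primes beyond an upper bound on their counting function. Write $K[a,b]$ for the complete $b$-partite graph with parts of size $a$. Recall that two vertices of a direct product of graphs are adjacent when they are adjacent in every coordinate.

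\begin{theorem}[Direct products]\label{product}
Fix $\kappa\geq1$ and $C\geq0$. Let $G$ be the direct product of the graphs $K[a_i,n_i]$ for $1\leq i\leq k$, where $a_i\geq1$ and $2\leq n_1\leq\dots\leq n_k$. Suppose that
\begin{equation}\label{count}
\nu(x)\coloneqq|\{i:n_i\leq x\}|\leq\frac{\kappa x}{\log x}+\frac{Cx}{\log^2x}\qquad(x\geq2).
\end{equation}
Put $Q\coloneqq\prod_{i=1}^k(1-1/n_i)^{-1}$ and $L\coloneqq\log k$. If $k$ is large enough in terms of $\kappa$ and $C$, then
\begin{equation}\label{lower}
\gamma(G)\geq kQ\left(1-O\left(\frac{\log L}{L}\right)\right)
\end{equation}
and
\begin{equation}\label{upper}
\gamma_t(G)\leq kQ\left(1+\sqrt{\frac{2\kappa}{L}}+O(L^{-5/9})\right).
\end{equation}
\end{theorem}

The graph $X_n$ is the direct product of the graphs $K[p^{\alpha-1},p]$ with $p^\alpha\parallel n$. Here $Q=n/\varphi(n)$, and \eqref{count} holds with $\kappa=1$ and an absolute $C$ by the prime number theorem. Hence Theorem \ref{product} implies \eqref{formula} and the upper bound in \eqref{second-order}. (For bounded $k$, \eqref{formula} follows from the trivial bound $\gamma_t(X_n)\leq2^k$.) In the same way, the theorem gives an asymptotic formula for the unitary Cayley graphs of the finite quotients of a fixed ring of algebraic integers, or of $\mathbb F_q[T]$ for fixed $q$.

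\begin{remark}
Some hypothesis such as \eqref{count} is necessary. Kuang and Wang \cite{kw} recently showed that when every $n_i$ equals $3$, the total domination number has order $Q=(3/2)^k$ rather than $kQ$.
\end{remark}

Here is an informal explanation of Theorem \ref{main} when $n=P_k$. Given a set of $N$ integers, a greedy choice of classes for the small primes leaves at most about $N/Q$ survivors, and each of the roughly $k$ large primes can then remove one of them. For this strategy to be nearly optimal, the set must have the property that, however the small primes are used, very few large primes can remove \emph{two} survivors. A random set of size about $kQ$ does not have this property. Each large prime splits it in a new way into more than $k$ classes, and among so many classes some will be unusually rich in survivors. Our remedy is to make all the large primes split the set in essentially the same way. We arrange the elements in a row, and assign their residues so that every class modulo a large prime is a short interval of the row. The residues modulo the small primes are chosen at random. The large primes must then compete for a single supply of rich intervals, and the size of that supply can be bounded by moments of the number of survivors in a short interval.

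Moment estimates for sifted sets in short intervals are a standard tool; see Montgomery and Vaughan \cite{mv}. Gafni and Tao \cite{gt} use second and higher moments to control the rough numbers in intervals whose positions cannot be prescribed, namely prime gaps. Moments play the same role here, for the intervals removed by the large primes. We need them to hold for every choice of classes modulo the small primes, and we get this from a concentration inequality.

In Section \ref{first-sec} we use the second moment to prove
\begin{equation}\label{weak}
\gamma_t(G)\leq kQ\left(1+O\left(\sqrt{\frac{\log L}{L}}\right)\right),
\end{equation}
which is already enough for the asymptotic formula and for Corollary \ref{cor}. The lower bound \eqref{lower} is also proved there. In Section \ref{blocks-sec} we sharpen \eqref{weak} to \eqref{upper} by aligning the intervals and using higher moments. Finally, in Section \ref{sharp-sec} we show that for \emph{any} set of the relevant size about $k/\sqrt{\log k}$ large primes can be made to remove two survivors each, which gives the lower bound in \eqref{second-order}.

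\subsection{Notation}\label{notation-sec}

The expressions $U\ll V$, $V\gg U$ and $U=O(V)$ mean that $|U|$ is at most a constant multiple of $V$, and $U\asymp V$ means that $U\ll V\ll U$. Constants may depend on $\kappa$ and $C$, and in Section \ref{sharp-sec} on $\varepsilon$. The symbols $o(\cdot)$ and $\sim$ refer to the limit $k\to\infty$. From now on $k$ is large and $L=\log k$.

We write $[N]\coloneqq\{0,\dots,N-1\}$ and $t_+\coloneqq\max(t,0)$. The letters $p,q$ denote primes, $p_j$ is the $j^{\mathrm{th}}$ prime, and $\gamma_0$ is Euler's constant.

\section{A first bound: using the second moment}\label{first-sec}

Let $G$ be as in Theorem \ref{product}, and put $\Omega\coloneqq\prod_{i=1}^k[n_i]$. Each vertex of $G$ has a \emph{type} in $\Omega$, which records the part containing each of its coordinates. Two vertices are adjacent exactly when their types differ in every coordinate. We say that $c\in\Omega$ \emph{covers} a list of points of $\Omega$ if it agrees with each of them in at least one coordinate. Then $\gamma_t(G)$ is the least length of a list that is not covered by any $c$. Allowing repeated points in the list does not change this minimum.

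Divide the coordinates into small and large ones by setting
$$ w\coloneqq\frac{k}{L^{20\kappa}};\qquad I\coloneqq\{i:n_i\leq w\};\qquad J\coloneqq\{i:n_i>w\};\qquad\rho\coloneqq\prod_{i\in I}\left(1-\frac1{n_i}\right). $$
Partial summation in \eqref{count} gives $\sum_{i\in I}1/n_i\leq\kappa\log L+O(1)$ and $\sum_i1/n_i^2\ll1$. From these bounds and \eqref{count} itself we have
\begin{equation}\label{small}
\rho\gg L^{-\kappa},\qquad|I|\ll\frac kL,\qquad\sum_{i\in I}\log n_i\leq\nu(w)\log w\ll w.
\end{equation}
Also, for a suitable constant $C_1\geq1$,
\begin{equation}\label{eta}
\sum_{i\in J}\frac1{n_i}\leq\eta\coloneqq\frac{C_1\log L}{L}.
\end{equation}
Indeed, the terms with $n_i\leq kL$ contribute $O(\log L/L)$ by partial summation, and the others, being at most $k$ in number, contribute at most $1/L$. It follows that
\begin{equation}\label{rhoQ}
(1-\eta)Q\leq1/\rho\leq Q.
\end{equation}

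The next lemma provides the small coordinates of our points. It says that they can be chosen so that, for a few prescribed statistics, every outcome of sieving by these coordinates resembles a random set of density $\rho$.

\begin{lemma}[Uniform concentration]\label{uniform}
Let $1\leq N\leq2k/\rho$, and let $\mathbf R$ be the random subset of $[N]$ containing each element independently with probability $\rho$. Let $\mathcal F$ be a family of at most four real functions on the subsets of $[N]$, each of which changes by $O(L^{8\kappa})$ when one element is added to its argument. Then there are $u_{j,i}\in[n_i]$, for $j\in[N]$ and $i\in I$, such that for every $c\in\Omega$ the set of survivors
$$ R(c)\coloneqq\{j\in[N]:u_{j,i}\neq c_i\text{ for all }i\in I\} $$
satisfies
\begin{equation}\label{close}
|F(R(c))-\E F(\mathbf R)|\leq\frac kL\qquad(F\in\mathcal F).
\end{equation}
\end{lemma}

\begin{proof}
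Choose the $u_{j,i}$ independently and uniformly. For fixed $c$, the set $R(c)$ then has the same distribution as $\mathbf R$. The bounded differences inequality \cite[Theorem 6.2]{blm} states that if a function of $N$ independent variables changes by at most $\Delta$ when any one variable is altered, then it deviates from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/(N\Delta^2))$. We apply this to the indicators of the events $j\in R(c)$, with $\lambda=k/L$, $N\ll kL^\kappa$ and $\Delta\ll L^{8\kappa}$. Since $2+17\kappa\leq19\kappa$, the probability that \eqref{close} fails for a given $c$ is at most $8\exp(-c_0k/L^{19\kappa})$ for some constant $c_0>0$.

Only the coordinates $c_i$ with $i\in I$ affect $R(c)$, and by \eqref{small} they can be chosen in $\exp(O(k/L^{20\kappa}))$ ways. The union bound completes the proof.
\end{proof}

We now prove \eqref{weak}. Set
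$$ N\coloneqq\left\lceil\frac{(1+3\sqrt\eta)k}{\rho}\right\rceil;\qquad h\coloneqq\frac{\sqrt\eta}{\rho}. $$
Let $F(R)$ be the number of unordered pairs of distinct elements of $R$ at distance at most $h$. Then $\E F(\mathbf R)\leq Nh\rho^2$, and adding an element changes $F$ by at most $2h\ll L^\kappa$. Apply Lemma \ref{uniform} to the two functions $|R|$ and $F(R)$, and complete the resulting coordinates to points $u_0,\dots,u_{N-1}\in\Omega$ by setting
$$ u_{j,i}\coloneqq\lfloor n_ij/N\rfloor\qquad(i\in J). $$

Suppose that some $c$ covers these points, and put $R\coloneqq R(c)$. Each $j\in R$ has $u_{j,i}=c_i$ for some $i\in J$, and this equation confines $j$ to a real interval of length $N/n_i$. By \eqref{eta}, $R$ therefore lies in a union of at most $k$ intervals of total length at most $\eta N$. Cut these into at most $k+\eta N/h$ pieces of length at most $h$, and assign each element of $R$ to one piece containing it. As $t\leq1+\binom t2$ for every integer $t\geq0$, we find that
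$$ |R|\leq k+\frac{\eta N}{h}+F(R)\leq k+2\sqrt\eta\,N\rho+\frac kL. $$
On the other hand $|R|\geq N\rho-k/L$. Hence $(1+3\sqrt\eta)(1-2\sqrt\eta)\leq1+2/L$, which is false for large $k$. So $\gamma_t(G)\leq N$, and \eqref{weak} follows from \eqref{rhoQ}.

We turn to \eqref{lower}, for which we use the greedy argument of \cite{erdos,vemuri}. Given a list of $N$ points, go through the indices $i\in I$ in turn, and let $c_i$ be the most popular $i^{\mathrm{th}}$ coordinate among the points not yet covered. At most $\rho N$ points remain, and each coordinate in $J$ can be used to cover one of them. Thus the list can be covered if $\rho N\leq|J|$, and by \eqref{small} and \eqref{rhoQ},
\begin{equation}\label{greedy}
\gamma_t(G)>\frac{k-|I|}{\rho}\geq kQ(1-O(\eta)).
\end{equation}
To pass to ordinary domination we discard two factors.

\begin{lemma}[Discarding two factors]\label{discard}
Let $G'$ be the product of the first $k-2$ factors of $G$. Then $\gamma(G)\geq\gamma_t(G')$.
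\end{lemma}

\begin{proof}
By \eqref{count} we have $n_k\geq n_{k-1}\gg k$. Let $D$ be a minimum dominating set of $G$. By \eqref{weak}, \eqref{small} and \eqref{rhoQ} we have $|D|\ll kL^\kappa$, so $|D|<n_{k-1}n_k$. If $|D|<\gamma_t(G')$, then some $(c_1,\dots,c_{k-2})$ covers the types of the vertices of $D$, truncated to their first $k-2$ coordinates. At least $n_{k-1}n_k$ vertices of $G$ have a type beginning with $(c_1,\dots,c_{k-2})$. None of them has a neighbor in $D$, so all of them belong to $D$, a contradiction.
\end{proof}

The graph $G'$ also satisfies \eqref{count}, and passing from $G$ to $G'$ changes $kQ$ by a factor $1+O(1/k)$. Applying \eqref{greedy} to $G'$, we obtain \eqref{lower}.

\section{A second bound: using blocks and higher moments}\label{blocks-sec}

The preceding argument is wasteful in two places. It allows every short piece of a long interval to contain a survivor, and it allows every close pair of survivors to be removed by a single coordinate. We deal with the first loss by using higher moments. We reduce the second by giving the largest coordinates exactly the same partition of $[N]$.

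Put
$$ \delta\coloneqq\sqrt{\frac{2\kappa}{L}};\qquad s\coloneqq\left\lceil\frac\delta\rho\right\rceil, $$
and let $N=sB$ be the least multiple of $s$ for which $N\rho\geq k(1+\delta+L^{-5/9})$. Since $s\rho\leq2$,
\begin{equation}\label{Nrho}
N\rho=k(1+\delta+L^{-5/9})+O(1).
\end{equation}
In view of \eqref{rhoQ}, the bound \eqref{upper} will follow once we show that $\gamma_t(G)\leq N$.

We use two partitions of $[N]$ into intervals. The \emph{blocks} are the $B$ consecutive intervals of $s$ integers. The \emph{cells} are consecutive intervals of $\lceil1/\rho\rceil$ integers, the last of which may be shorter. Set $y\coloneqq kL^{1/3}$, and for $R\subset[N]$ define
\begin{itemize}
\item $F_2(R)$ to be the number of two-element subsets of $R$ lying in a single block;
\item $F_3(R)$ to be the number of three-element subsets of $R$ of diameter at most $2N/y$;
\item $F_8(R)$ to be the sum of $|R\cap Y|^8$ over all cells $Y$.
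\end{itemize}

\begin{lemma}[Moment estimates]\label{moments}
The coordinates $u_{j,i}$ with $j\in[N]$ and $i\in I$ can be chosen so that, for every $c\in\Omega$, the set $R=R(c)$ satisfies
$$ |R|\geq N\rho-\frac kL,\qquad F_2(R)\leq\frac{\delta k}2+O\left(\frac kL\right),\qquad F_3(R)\ll\frac{k}{L^{2/3}},\qquad F_8(R)\ll k. $$
\end{lemma}

\begin{proof}
The numbers $s$, $2N/y$ and $\lceil1/\rho\rceil$ are all $O(L^\kappa)$. So each of the four statistics changes by $O(L^{8\kappa})$ when an element is added, and by Lemma \ref{uniform} it is enough to estimate their means at $\mathbf R$. Clearly $\E|\mathbf R|=N\rho$. Since $(s-1)\rho\leq\delta$, we see from \eqref{Nrho} that
$$ \E F_2(\mathbf R)=B\binom s2\rho^2\leq\frac{\delta N\rho}{2}=\frac{\delta k}2+O\left(\frac kL\right). $$
Choosing the least element of a triple first, we get
$$ \E F_3(\mathbf R)\leq N\left(\frac{2N}{y}\right)^2\rho^3\ll\frac{k^3}{y^2}=\frac{k}{L^{2/3}}. $$
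Finally, there are $O(k)$ cells. For each cell $Y$, the variable $|\mathbf R\cap Y|$ is binomial with mean at most $2$, and so has bounded eighth moment.
\end{proof}

Fix the small coordinates as in Lemma \ref{moments}. For $i\in J$ we now set
$$ u_{j,i}\coloneqq\lfloor j/\ell_i\rfloor,\qquad\text{where }\ell_i\coloneqq s\lceil B/n_i\rceil. $$
This lies in $[n_i]$, because $j<sB\leq\ell_in_i$. If $n_i\geq B$, the nonempty level sets of $j\mapsto u_{j,i}$ are precisely the blocks. If $n_i<B$, they are intervals of at most $\ell_i\leq2N/n_i$ integers. There are few coordinates of the latter kind: as $B\leq N\rho/\delta$ and $\log(N\rho/\delta)\geq L$, the hypothesis \eqref{count} gives
\begin{equation}\label{nuB}
\nu(B)\leq\nu\left(\frac{N\rho}{\delta}\right)\leq\frac{\kappa N\rho}{\delta L}+O\left(\frac{k}{\delta L^2}\right)=\frac{\delta k}2+O\left(\frac kL\right).
\end{equation}

Suppose that some $c\in\Omega$ covers $u_0,\dots,u_{N-1}$, and put $R\coloneqq R(c)$. Assign each $j\in R$ to one index $i\in J$ with $u_{j,i}=c_i$. This splits $R$ into disjoint sets $R_i$, which we estimate according to the size of $n_i$.

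\begin{itemize}
\item[(i)] (Single blocks) If $n_i\geq B$, then $R_i$ lies in one block, and we use $|R_i|\leq1+\binom{|R_i|}2$. By disjointness, these binomial coefficients sum to at most $F_2(R)$.
\item[(ii)] (Short intervals) If $y\leq n_i<B$, then $R_i$ has diameter at most $2N/y$, and we use $|R_i|\leq2+\binom{|R_i|}3$. These binomial coefficients sum to at most $F_3(R)$.
\item[(iii)] (Long intervals) If $n_i<\min(y,B)$, then $R_i$ meets at most $2N\rho/n_i+2$ cells. By \eqref{eta} and \eqref{count}, the total number of cells met by all such $R_i$ is
$$ \ll\eta k+\nu(y)\ll kL^{-2/3}. $$
By H\"older's inequality, the number of elements of $R$ in these cells is
$$ \ll(kL^{-2/3})^{7/8}F_8(R)^{1/8}\ll kL^{-7/12}. $$
\end{itemize}

Cases (i) and (ii) together account for at most $k$ indices, and case (ii) for at most $\nu(B)$. Adding up the contributions, and using Lemma \ref{moments} and \eqref{nuB}, we arrive at
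$$ |R|\leq k+\nu(B)+F_2(R)+F_3(R)+O(kL^{-7/12})\leq k\left(1+\delta+O(L^{-7/12})\right). $$
But Lemma \ref{moments} also gives $|R|\geq k(1+\delta+L^{-5/9}-L^{-1})$. Since $5/9<7/12$, these bounds are incompatible for large $k$. Hence $\gamma_t(G)\leq N$, which proves \eqref{upper} and completes the proof of Theorem \ref{product}.

\section{Sharpness of the error term}\label{sharp-sec}

It remains to prove the lower bound in \eqref{second-order}. By Lemma \ref{discard} we have $\gamma(X_{P_k})\geq\gamma_t(X_{P_{k-2}})$, so it is enough to treat total domination. We return to the language of residue classes. Fix $0<\varepsilon<1$, and let $S$ be a set of integers with
$$ |S|\leq k\left(1+\frac{1-\varepsilon}{\sqrt L}\right)\prod_{p\leq p_k}\left(1-\frac1p\right)^{-1}. $$
We must show that, for large $k$, the set $S$ can be covered by one class modulo each prime $p\leq p_k$.

We borrow two devices from the construction of large prime gaps: sieving randomly by the medium-sized primes, as in \cite{fgkt}, and removing two survivors with one large prime, as in the work of Maier and Pomerance \cite{mp}. The difference is that $S$ has no arithmetic structure, so the survival events of its elements may be strongly correlated.

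\subsection{Preparing the set}

Put $z\coloneqq L^{20}$, and choose the classes for $p\leq z$ greedily. The number of elements left uncovered is at most
$$ M\coloneqq\left\lfloor k\left(1+\frac{1-\varepsilon}{\sqrt L}\right)\prod_{z<p\leq p_k}\left(1-\frac1p\right)^{-1}\right\rfloor\asymp\frac{kL}{\log L}, $$
where the last estimate comes from Mertens' theorem.

Next, as long as some unused prime $q\in(z,k]$ has a class containing more than $M/L^{10}$ uncovered elements, we select that class for $q$. This can happen at most $L^{10}$ times. Let $\mathcal Q$ be the set of primes in $(z,k]$ that are still unused, and put
$$ \sigma\coloneqq\prod_{q\in\mathcal Q}\left(1-\frac1q\right). $$
The primes in $(z,p_k]$ outside $\mathcal Q$ have reciprocal sum at most $L^{-10}+\sum_{k<p\leq p_k}1/p\ll\log L/L$. Therefore
\begin{equation}\label{sigmaM}
\sigma M=k\left(1+\frac{1-\varepsilon}{\sqrt L}+O\left(\frac{\log L}{L}\right)\right),\qquad\sigma\asymp\frac{\log L}{L}.
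\end{equation}

Adjoin to the uncovered elements a disjoint run of consecutive integers, so as to form a set $A$ of size exactly $M$. It suffices to cover $A$ using the primes in $\mathcal Q$ and in $(k,p_k]$. If $A(q,c)$ denotes the number of elements of $A$ congruent to $c$ modulo $q$, then by construction
\begin{equation}\label{light}
A(q,c)\leq\frac{M}{L^{10}}+\frac Mq+1\leq\frac{3M}{L^{10}}\qquad(q\in\mathcal Q).
\end{equation}

\subsection{The random sieve}

Choose classes $c_q\bmod q$ for $q\in\mathcal Q$ independently and uniformly, and let $R$ be the set of elements of $A$ that avoid all of them. Thus $\E|R|=\sigma M$. For a prime $p$, define the \emph{excess}
$$ e_p(R)\coloneqq\sum_{c\bmod p}\big(|\{a\in R:a\equiv c\bmod p\}|-1\big)_+. $$
The excess is positive exactly when two elements of $R$ are congruent modulo $p$, and it changes by at most $1$ when an element is added or deleted.

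\begin{lemma}[Mean of the excess]\label{excess}
Uniformly for primes $p$ with $\frac12kL^{1/3}\leq p\leq2k\sqrt L$, we have
$$ \E e_p(R)\geq(1-o(1))\frac{k^2}{2p}. $$
\end{lemma}

\begin{proof}
Put $T\coloneqq\lfloor L^{5/6}\rfloor$. In the given range of $p$,
\begin{equation}\label{ranges}
\sigma T=o(1),\qquad M/T=o(p),\qquad p=o(M).
\end{equation}
Split the elements of $A$ in each class modulo $p$ into as few groups of size at most $T$ as possible. This produces at most $p+M/T$ groups $Y$, and
$$ e_p(R)\geq\sum_Y(|R\cap Y|-1)_+. $$
For a group of size $t$ we have
\begin{equation}\label{group}
\E(|R\cap Y|-1)_+=\sigma t-1+\Prob(R\cap Y=\emptyset).
\end{equation}

To bound the last probability from below, consider a second random model, in which every class modulo every $q\in\mathcal Q$ is removed independently with probability $1/q$. Each integer again survives with probability $\sigma$. The event that a given integer is removed is increasing in the set of removed classes. By Harris's inequality \cite[Theorem 2.15]{blm}, increasing events in a product space are positively correlated. So in this model all of $Y$ is removed with probability at least $(1-\sigma)^t$.

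We now compare the two models. Suppose that $Y$ occupies $v\leq T$ classes modulo $q$, and consider which of these classes are removed. The only outcomes that can be more likely in the original model are those in which exactly one of them is removed. The total variation distance between the two distributions is therefore
$$ \frac vq\left(1-\left(1-\frac1q\right)^{v-1}\right)\leq\frac{T^2}{q^2}. $$
Different primes are independent in both models, and $\sum_{q>z}T^2/q^2\ll L^{-18}$. Hence
$$ \Prob(R\cap Y=\emptyset)\geq(1-\sigma)^t-O(L^{-18}). $$
Inserting this in \eqref{group} and applying the Bonferroni inequalities gives
$$ \E(|R\cap Y|-1)_+\geq\binom t2\sigma^2-\binom t3\sigma^3-O(L^{-18})\geq(1-\sigma T)\binom t2\sigma^2-O(L^{-18}). $$
By the Cauchy--Schwarz inequality and \eqref{ranges},
$$ \sum_Y\binom{|Y|}2\geq\frac12\left(\frac{M^2}{p+M/T}-M\right)=(1-o(1))\frac{M^2}{2p}. $$
The errors $O(L^{-18})$ sum to $O(pL^{-18})=o(k^2/p)$. Since $\sigma M\sim k$, the lemma follows.
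\end{proof}

\begin{lemma}[Concentration]\label{variance}
Let $F$ be a real function on the subsets of $A$ that changes by at most $1$ when an element is added. Then
$$ \Prob\left(|F(R)-\E F(R)|>\frac kL\right)\ll L^{-6}. $$
\end{lemma}

\begin{proof}
Let $R^{(q)}$ be the set of survivors when $c_q$ is replaced by an independent copy $c_q'$. The Efron--Stein inequality \cite[Theorem 3.1]{blm} states that
$$ \operatorname{Var}F(R)\leq\frac12\sum_{q\in\mathcal Q}\E\big(F(R)-F(R^{(q)})\big)^2. $$
The sets $R$ and $R^{(q)}$ differ in at most $A(q,c_q)+A(q,c_q')$ elements, and $\E A(q,c_q)=M/q$. By \eqref{light}, it follows that
$$ \operatorname{Var}F(R)\leq2\sum_{q\in\mathcal Q}\E A(q,c_q)^2\leq\frac{6M^2}{L^{10}}\sum_{q\leq k}\frac1q\ll\frac{k^2}{L^8}. $$
Now apply Chebyshev's inequality.
\end{proof}

\subsection{Removing pairs}

Set
$$ m\coloneqq\left\lfloor\frac{k}{L^{2/3}}\right\rfloor;\qquad r\coloneqq\left\lfloor\frac{(1-\varepsilon/2)k}{\sqrt L}\right\rfloor. $$
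Uniformly for $m<j\leq r$, the prime number theorem gives $p_j\sim jL$. These primes therefore lie in $(k,p_k]$, and also in the range of Lemma \ref{excess}. Call such an index $j$ \emph{good} if $e_{p_j}(R)\geq\E e_{p_j}(R)-k/L$. By Lemma \ref{variance} and Markov's inequality, with probability $1-o(1)$ we have
\begin{equation}\label{Rsize}
|R|\leq\sigma M+\frac kL
\end{equation}
and all but at most $r/L$ of the indices are good. Fix classes $c_q$ with both properties.

Since $k/L=o(k^2/p_j)$, Lemma \ref{excess} shows that for large $k$ every good $j$ satisfies
\begin{equation}\label{enough}
e_{p_j}(R)\geq(1-o(1))\frac{k^2}{2jL}>\frac{r^2}{2j}\geq2(r-j),
\end{equation}
the last step being the inequality $(r-2j)^2\geq0$.

We go through the good indices in decreasing order. For each good $j$ we find two remaining elements of $R$ that are congruent modulo $p_j$, select their class for $p_j$, and delete just these two elements. This is always possible: when we reach $j$, at most $2(r-j)$ elements have been deleted, so by \eqref{enough} the remaining set still has positive excess modulo $p_j$. The number $b$ of pairs deleted satisfies
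$$ b\geq r-m-\frac rL=\left(1-\frac\varepsilon2-o(1)\right)\frac k{\sqrt L}. $$

At this point $|R|-2b$ elements remain, and $k-\pi(k)-b$ primes in $(k,p_k]$ are unused. As $\pi(k)\ll k/L$, we see from \eqref{sigmaM} and \eqref{Rsize} that $|R|\leq k-\pi(k)+b$ for large $k$. So each remaining element can be covered using a prime of its own. Thus $S$ is coverable, and as $\varepsilon$ was arbitrary, the proof of Theorem \ref{main} is complete.

\begin{remark}
We have not determined whether the coefficient of $1/\sqrt{\log k}$ in \eqref{second-order} tends to a limit. The gap between $1$ and $\sqrt2$ comes from \eqref{enough}, where we allow each deleted pair to lower the excess for every later prime by two. In the construction of Section \ref{blocks-sec}, the primes that share the block partition lose only one unit of excess for each pair deleted from a block.
\end{remark}

\end{document}
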